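\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{\textsc{Persistence of fractional Brownian motion below moving
boundaries: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Aurzada and Baumgarten showed that fractional Brownian motion with Hurst index
$H$ stays below a boundary of logarithmic order until time $T$ with probability
$T^{-(1-H)}$, up to powers of $\log T$. We give a short proof that treats all
$H\in(0,1)$ at once and uses no earlier persistence estimate. It also removes
the logarithmic factors and covers every continuous boundary that is positive
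at the origin and is $O(t^\alpha)$ at infinity for some $\alpha<H$. As
applications, we estimate the moments of the steady-state current and the lower
tails of the last zero and of the time of the maximum.
\end{abstract}

\section{Introduction}

The persistence probability of a process $(X_t)_{t\ge0}$ below a boundary $f$ is
\[
  p_f(T):=\pr{X_t\le f(t),\ 0\le t\le T},\qquad T>0.
\]
Its decay as $T\to\infty$ is of interest in both probability and physics, see
the survey \cite{AS}. In this article, $X$ is a fractional Brownian motion (FBM)
with Hurst index $H\in(0,1)$, that is, the continuous centered Gaussian process
with covariance
\[
  R(s,t):=\E{X_sX_t}=\tfrac12\left(s^{2H}+t^{2H}-|t-s|^{2H}\right),
  \qquad s,t\ge0.
\]
Its increments are stationary, and $(r^{-H}X_{rt})_{t\ge0}$ is again a FBM for
each $r>0$. We write $u\precsim v$ if $u/v$ stays bounded in the limit under
consideration, and $u\asymp v$ if $u\precsim v\precsim u$.

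For the constant boundary $f=1$, Molchan \cite{Mol} proved that
$p_1(T)=T^{-(1-H)+o(1)}$, and Aurzada \cite{A} reduced the error to powers of
$\log T$. These powers were improved by Aurzada, Guillotin-Plantard and P\`ene
\cite{AGP}, who also obtained $p_1(T)\precsim T^{-(1-H)}$ for $H>1/2$, and by
Peng and Rao \cite{PR}. For $H<1/2$, a recent preprint of M\"onch \cite{Moe}
shows that $T^{1-H}p_1(T)$ has a positive finite limit, by an analysis of the
path near its maximum.

Motivated by a model of Oshanin, Rosso and Schehr \cite{ORS}, Aurzada and
Baumgarten studied the moving boundaries
$f_\pm(t):=Y_0\pm Y_1(\log(1+t))^\gamma$, where $Y_0,Y_1>0$. Their main result
\cite[Proposition~1]{AB} states that, for some $c=c(H,\gamma)>0$,
\begin{equation}\label{eq:AB}
\begin{aligned}
  T^{-(1-H)}(\log T)^{-c}&\precsim p_{f_-}(T)\precsim T^{-(1-H)}
     &&\text{if }\gamma\ge1,\\
  T^{-(1-H)}(\log T)^{-c}&\precsim p_{f_+}(T)\precsim T^{-(1-H)}(\log T)^{c}
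     &&\text{if }\gamma>0.
\end{aligned}
\end{equation}
Their proof builds on the bounds of \cite{A} and on Molchan's asymptotics for an
exponential functional. It needs a separate argument for $H<1/2$ and ends with a
recursion over iterated logarithms. We use none of these ingredients. Our
results are the following.

\begin{itemize}
\item We determine the order of $p_f(T)$ for a class of boundaries that contains
$f_+$ and $f_-$ for every $\gamma>0$. In particular, \eqref{eq:AB} holds, even
with $c=0$.

\begin{prop}\label{prop:main}
Let $H\in(0,1)$ and let $f\colon[0,\infty)\to\mathbb R$ be continuous. Assume
that $f(0)>0$ and that $|f(t)|=O(t^\alpha)$ as $t\to\infty$ for some $\alpha<H$.
Then
\[
  p_f(T)\asymp T^{-(1-H)},\qquad T\to\infty.
\]
\end{prop}

For Brownian motion this is classical, see \cite{U}. The case $f=1$ is stated as
an open problem in \cite{AB}, and for $H<1/2$ it is contained in \cite{Moe}. To
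our knowledge, the sharp lower bound for $f=1$ is new for $H>1/2$, as is the
exact order for unbounded $f$ when $H\ne1/2$.

\item The same estimates apply to the moments of the steady-state current, the
last zero and the time of the maximum. Proposition~\ref{prop:appl} sharpens the
bounds given for these quantities in \cite{AB}.
\end{itemize}

The idea is to work with the family of boundaries $at^\beta$, $a\in\mathbb R$,
for a fixed $\beta<H$. By self-similarity, doubling a positive $a$ increases the
persistence probability by at most a constant factor. The Cameron--Martin formula
and the Cauchy--Schwarz inequality turn this into the statement that lowering
$a$, even below zero, costs at most a constant factor. Hence all these
probabilities have the same order, which can be read off from the expected
maximum.

Two of these devices come from earlier work. Moving a boundary by the
Cameron--Martin formula and H\"older's inequality goes back to \cite{Mol,AD}, and
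shifts of power type appear in \cite{ABu,AKS}. As noted in \cite{AB}, that method
by itself loses a factor $e^{c\sqrt{\log T}}$. Our observation is that the loss
disappears when the method is combined with the doubling estimate. The use of the
expected maximum is a continuous-time version of the approach of \cite{AGP}.

We compare the boundaries $at^\beta$ in Section~\ref{sec:power}, prove
Proposition~\ref{prop:main} in Section~\ref{sec:proof}, and give the applications
in Section~\ref{sec:appl}.

\section{Persistence of FBM with power boundaries}\label{sec:power}

We use three standard facts about Gaussian processes. Since $R\ge0$, Slepian's
lemma \cite{S} gives, for compact intervals $I,J\subset[0,\infty)$ and continuous
functions $f,g$,
\begin{equation}\label{eq:slepian}
  \pr{X\le f\text{ on }I,\ X\le g\text{ on }J}
  \ge\pr{X\le f\text{ on }I}\,\pr{X\le g\text{ on }J}.
\end{equation}
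If $Z$ is centered and jointly Gaussian with $X$, and $h(t):=\E{ZX_t}$, the
Cameron--Martin formula \cite[Theorem~14.1]{J} states that, for every measurable
set $A$ of paths,
\begin{equation}\label{eq:CM}
  \E{e^{Z};\,X\in A}=e^{\E{Z^2}/2}\,\pr{X+h\in A}.
\end{equation}
Finally, by Fernique's theorem \cite{F},
$\mathbb E\exp(\eta\max_{[0,1]}|X|^2)<\infty$ for some $\eta>0$.

Since $0\le1-(1-u)^{2H}\le2u$ for $u\in[0,1]$, the covariance satisfies
\begin{equation}\label{eq:cov}
  \tfrac12s^{2H}\le R(s,t)\le\tfrac12s^{2H}+s\,t^{2H-1},\qquad 0<s\le t.
\end{equation}
We also note that
\begin{equation}\label{eq:pos}
  \pr{X\le b\text{ on }[\delta,1]}>0,\qquad b\in\mathbb R,\ 0<\delta<1.
\end{equation}
This is clear for large $b$. To lower $b$, apply \eqref{eq:CM} with
$Z=\lambda X_\delta$ and $\lambda$ large, noting that
$h\ge\lambda\delta^{2H}/2$ on $[\delta,1]$.

Now fix $\beta$ with $\max\{0,2H-1\}<\beta<H$, which is possible because $H<1$,
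and set
\[
  G_T(a):=\pr{X_t\le at^\beta,\ 1\le t\le T},\qquad a\in\mathbb R,\ T\ge1.
\]
This is nondecreasing in $a$. The three lemmas below hold for all $T\ge1$, with
constants that do not depend on $T$. The first one bounds the gain from raising
the boundary.

\begin{lem}\label{lem:raise}
There is $\kappa>0$ such that $G_T(a)\le(2+2a)^\kappa\,G_T(1)$ for all $a\ge0$.
\end{lem}

\begin{proof}
Define $r\in(0,1)$ by $r^{H-\beta}=1/2$. By self-similarity,
\[
  G_T(2a)=\pr{X_t\le at^\beta,\ r\le t\le rT},
\]
and $q:=\pr{X\le0\text{ on }[rT,T]}$ does not depend on $T$. It is positive by
\eqref{eq:pos}. For $a\ge0$, these two events together imply $X_t\le at^\beta$ on
$[1,T]$, so \eqref{eq:slepian} gives $q\,G_T(2a)\le G_T(a)$. Hence
$G_T(2^n)\le2^{n\kappa}G_T(1)$ for all $n\ge0$, where $\kappa:=\log_2(1/q)$. It
remains to choose $n\ge0$ with $a\le2^n\le2+2a$.
\end{proof}

The second lemma converts this into a bound on the cost of lowering the boundary.

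\begin{lem}\label{lem:lower}
For every $K\ge1$, there is $C<\infty$ such that $G_T(K)\le C\,G_T(-K)$.
\end{lem}

\begin{proof}
For $\lambda>0$, let $Z:=\lambda\int_1^\infty X_s\,s^{\beta-2H-1}\dd s$. The
integral converges in $L^2$, since $\|X_s\|_2=s^H$ and $\beta<H$. Substituting
$s=tu$, we get
\[
  h(t):=\E{ZX_t}=\lambda t^\beta\int_{1/t}^\infty R(1,u)\,u^{\beta-2H-1}\dd u.
\]
The integrand is positive. It is at most $u^{\beta-H-1}$ on $[1,\infty)$ and, by
\eqref{eq:cov}, at most $u^{\beta-1}+u^{\beta-2H}$ on $(0,1]$. By the choice of
$\beta$, it is therefore integrable on $(0,\infty)$. So we can fix $\lambda$, and
then $L$, such that
\[
  2Kt^\beta\le h(t)\le Lt^\beta,\qquad t\ge1.
\]
Let $A$ be the set of paths $x$ with $x(t)\le Kt^\beta$ on $[1,T]$. The
Cauchy--Schwarz inequality and \eqref{eq:CM}, applied to $Z$ and $-Z$, yield
\begin{align*}
  G_T(K)^2&\le\E{e^{Z};\,X\in A}\,\E{e^{-Z};\,X\in A}\\
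  &=e^{\E{Z^2}}\,\pr{X+h\in A}\,\pr{X-h\in A}\\
  &\le e^{\E{Z^2}}\,G_T(-K)\,G_T(K+L).
\end{align*}
By Lemma~\ref{lem:raise}, $G_T(K+L)\le(2+2K+2L)^\kappa\,G_T(K)$, and the claim
follows.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

It remains to identify the common order of the probabilities $G_T(a)$. This is
where the stationarity of the increments is used.

\begin{lem}\label{lem:order}
There are $c,\mu\in(0,\infty)$ such that
\[
  G_T(-1)\le\mu\,T^{-(1-H)}\qquad\text{and}\qquad G_T(1)\ge c\,T^{-(1-H)}.
\]
\end{lem}

\begin{proof}
Let $U:=\max_{[0,1]}X\ge0$, $V:=\max_{[1,T]}X$ and $\mu:=\E{U}\in(0,\infty)$.
Self-similarity gives $\E{\max\{U,V\}}=\mu T^H$. As the increments are
stationary, it also gives $\E{V}=\E{V-X_1}=\mu(T-1)^H$. Subtracting, and using
$Hu\le1-(1-u)^H\le u$ with $u=1/T$, we obtain
\begin{equation}\label{eq:max}
  H\mu\,T^{-(1-H)}\le\E{(U-V)^+}\le\mu\,T^{-(1-H)}.
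\end{equation}

\noindent\textit{Upper bound:} Since $U\ge0$, we have
$G_T(-1)\le\pr{V\le-1}\le\E{(U-V)^+}$.

\smallskip
\noindent\textit{Lower bound:} Splitting the interval $[V,U)$ at zero gives
\[
  \E{(U-V)^+}=\E{-V;\,V\le0}+\int_0^\infty\pr{V\le a<U}\dd a.
\]
In the first term, $-V\le-X_1\le e^{-X_1}$. Moreover, $R(1,t)\le2t^\beta$ for
$t\ge1$ by \eqref{eq:cov}. So \eqref{eq:CM} with $Z=-X_1$ shows that
\[
  \E{-V;\,V\le0}\le\sqrt e\;\pr{X_t\le R(1,t),\ 1\le t\le T}\le\sqrt e\;G_T(2).
\]
In the second term, \eqref{eq:slepian} gives, for $a\ge0$,
\begin{align*}
  \pr{V\le a<U}&=\pr{V\le a}-\pr{V\le a,\ U\le a}\\
  &\le\pr{V\le a}\,\pr{U>a}\le G_T(a)\,\pr{U>a}.
\end{align*}
Applying Lemma~\ref{lem:raise} to both terms, we arrive at
\[
  \E{(U-V)^+}\le G_T(1)\left(6^\kappa\sqrt e
     +\int_0^\infty(2+2a)^\kappa\,\pr{U>a}\dd a\right).
\]
The integral is finite because $U$ has moments of all orders, so \eqref{eq:max}
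gives the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Choose $\beta$ with $\max\{0,2H-1,\alpha\}<\beta<H$, and then $K\ge1$ with
$|f(t)|\le Kt^\beta$ for all $t\ge1$. By \eqref{eq:slepian},
\[
  p_f(1)\,G_T(-K)\le p_f(T)\le G_T(K).
\]
By Lemmas~\ref{lem:lower} and~\ref{lem:order},
\[
  c\,T^{-(1-H)}\le G_T(K)\le C\,G_T(-K)\le C\mu\,T^{-(1-H)}.
\]
So we only need $p_f(1)>0$. Since $X_0=0<f(0)$, continuity gives $p_f(\delta)>0$
for some $\delta\in(0,1)$. Then \eqref{eq:slepian} and \eqref{eq:pos} give
$p_f(1)\ge p_f(\delta)\,\pr{X\le f\text{ on }[\delta,1]}>0$.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item The condition $\alpha<H$ cannot be relaxed to $\alpha\le H$. Already for
Brownian motion, square-root boundaries change the exponent, see \cite{U}.
\item The proof shows that $G_T(a)\asymp T^{-(1-H)}$ for every fixed
$a\in\mathbb R$. With Lemma~\ref{lem:raise}, this gives a constant $C'$ such that
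\begin{equation}\label{eq:uniform}
  \pr{V\le a}\le G_T(a)\le C'(1+a)^\kappa\,T^{-(1-H)},\qquad a\ge0,\ T\ge1.
\end{equation}
\end{enumerate}
\end{remark}

\section{The steady-state current and related quantities}\label{sec:appl}

Following \cite{Mol,AB}, let $J_T:=(\int_0^Te^{X_t}\dd t)^{-1}$, which is the
continuous-time analogue of the current in \cite{ORS}. Let $z_-$ be the last zero
of $X$ in $[0,1]$, and let $\tau_{\max}$ be the first time at which $X$ attains
its maximum over $[0,1]$.

\begin{prop}\label{prop:appl}\leavevmode
\begin{enumerate}
\item For every $k>0$, as $T\to\infty$,
\[
  T^{-(1-H)}\precsim\E{J_T^k}\precsim T^{-(1-H)}(\log T)^{k/H}.
\]
\item As $\epsilon\downarrow0$, we have
$\pr{z_-<\epsilon}\asymp\pr{\tau_{\max}<\epsilon}\asymp\epsilon^{1-H}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of part 1]
\textit{Lower bound:} If $X_t\le1-2\log(1+t)$ on $[0,T]$, then $J_T\ge1/e$. Now
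apply Proposition~\ref{prop:main}.

\smallskip
\noindent\textit{Upper bound:} Let $T\ge3$ and $W:=\max_{[0,1]}|X|$. Divide
$[0,T]$ into $n:=\lceil T(\log T)^{1/H}\rceil$ intervals of equal length, and let
$B$ be the event that $X$ oscillates by more than $1$ on one of them. Then
$\pr{B}\le n\,\pr{2W>\log T}$, which decays faster than any power of $T$ by
Fernique's theorem. Since $J_T\le e^W$, the Cauchy--Schwarz inequality shows that
the same is true of $\E{J_T^k;B}$. Outside $B$, we have $J_T\le(n/T)e^{1-M}$,
where $M:=\max_{[0,T]}X$. Finally, \eqref{eq:uniform} gives
\[
  \E{e^{-kM}}=\int_0^\infty ke^{-ka}\,\pr{M\le a}\dd a\precsim T^{-(1-H)}.
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of part 2]
Let $T:=1/\epsilon$, and let $U,V$ be as in the proof of Lemma~\ref{lem:order}.
By self-similarity and symmetry, $\pr{z_-<\epsilon}=2\,\pr{V<0}$, which lies
between $2G_T(-1)$ and $2G_T(0)$. Self-similarity also gives
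$G_T(-1)\le\pr{\tau_{\max}<\epsilon}\le\pr{V\le U}$. Summing over the values $j$
of $\lceil U\rceil$ and using \eqref{eq:slepian} and \eqref{eq:uniform}, we get
\begin{align*}
  \pr{V\le U}&\le\sum_{j\ge0}\pr{V\le j,\ U>j-1}\\
  &\le\sum_{j\ge0}\pr{V\le j}\,\pr{U>j-1}\precsim T^{-(1-H)}.\qedhere
\end{align*}
\end{proof}

\end{document}
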